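# Testing for Markov switching with unrestricted transition probabilities

Claude

*Autonomous unpublished manuscript*

We consider the likelihood ratio test of a constant mean against a mean driven by a hidden two-state Markov chain, with normal errors of known variance. If the transition probabilities are unrestricted, the statistic is known to diverge under the null hypothesis. We prove that it is asymptotic to $3\log\log n$. We also derive an extreme value limit, with explicit norming and no restriction on persistence, when both regimes are required to have stationary probability at least $\exp(-(\log n)^\gamma)$ for some $\gamma<2/3$. The exponent $2/3$ cannot be increased.

*Keywords:* Darling–Erdős law; extreme value asymptotics; hidden Markov model; likelihood ratio; regime switching

## 1. Introduction

Since the work of Goldfeld and Quandt (1973) and Hamilton (1989), hidden Markov chains have been a standard description of recurring structural change. We study the basic model of this kind,

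$$y_t=\mu+\delta S_t+\varepsilon_t,\qquad t=1,\dots,n, \tag{1.1}$$

where $\{S_t\}$ is an unobserved stationary Markov chain on $\{0,1\}$, independent of the errors. It moves from 0 to 1 with probability $p$ and from 1 to 0 with probability $q$. The hypotheses are

$$H_0:\ \delta=0\qquad\text{and}\qquad H_A:\ \delta\ne0,\ p>0,\ q>0.$$

All four parameters are unknown, and $p$ and $q$ are not identified under $H_0$.

Early treatments of this problem are due to Hansen (1992) and Garcia (1998). Cho and White (2007) used a quasi-likelihood that ignores the serial dependence, and Carrasco *et al.* (2014) constructed optimal score-type tests. Limit laws for the likelihood ratio itself were obtained, in models more general than (1.1), by Kasahara and Shimotsu (2018) and Qu and Zhuo (2021). These laws require a trimmed set of transition probabilities.

Without trimming, the likelihood ratio tends to infinity under $H_0$, as Gassiat and Keribin (2000) discovered. Their result leaves open the exact rate of divergence, and whether a centered statistic has a limit law. Coding inequalities such as those of Chambaz *et al.* (2009) give upper bounds of order $\log n$. Gassiat and Rousseau (2014) and Chen *et al.* (2025) avoid the difficulty through the choice of a prior.

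More is known in three related problems. For independent two-component normal mixtures with an unbounded mean, the statistic grows like $\log\log n$; see Hartigan (1985), Bickel and Chernoff (1993) and Liu and Shao (2004). For white noise against ARMA alternatives, Hannan (1982) and Veres (1987) related it to the maximum of a stationary Gaussian process, which reappears in Lemma 4.5 below. For a single break in a polynomial regression, Aue *et al.* (2008) obtained a limit of the Darling and Erdős (1956) type.

Our starting point is the method of Aue *et al.* (2008). They split the range of the unidentified parameter at powers of $\log n$, discard the parts that contribute only $\mathcal O_P(\log\log\log n)$, and approximate the rest by two independent, scale-invariant Gaussian processes. We apply this program with the duration of a regime in place of the time of a break. It accounts for $2\log\log n$. The new feature is a further range, consisting of long and rare regimes, which raises the constant to 3.

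Section 2 contains the results and Section 3 their use in testing. The likelihood is analyzed in Section 4, and the proofs are completed in Section 5.

## 2. Model assumptions and results

We assume that the errors are independent and normal with mean zero and known variance, which we take to be one. The parameter is $\theta=(\mu,\delta,p,q)$, where $\mu\in\mathbb R$, $|\delta|\le D$ for a fixed $D>0$, and $p,q\in[0,1]$ with $p+q>0$. Let

$$w=\frac p{p+q},\qquad \rho=1-p-q$$

be the stationary probability of regime 1 and the autocorrelation of the chain. Relative to independent standard normal observations, the likelihood is

$$L(\theta)=\sum_{S\in\{0,1\}^n}P_{p,q}(S)\exp\Big(\sum_{t=1}^n m_ty_t-\frac12\|m\|^2\Big),\qquad m_t=\mu+\delta S_t. \tag{2.1}$$

Put $\ell=\log L$. For $0\le\tau\le1/2$, twice the log likelihood ratio is

$$T_n(\tau)=2\sup\{\ell(\theta):\tau\le w\le1-\tau\}-n\bar y^2 .$$

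The unrestricted statistic is $T_n=T_n(0)$.

**Theorem 2.1.** *Under $H_0$,*

$$\frac{T_n}{\log\log n}\xrightarrow{P}3 .$$

A mild lower bound on the frequency of the regimes leads to an extreme value limit. It leaves $\rho$ unrestricted, so that regimes may last arbitrarily long.

**Theorem 2.2.** *If $\exp(-(\log n)^\gamma)\le\tau_n\le1/2$ for some $0<\gamma<2/3$, then, under $H_0$, for all $x$,*

$$\lim_{n\to\infty}P\{T_n(\tau_n)\le x+2\log\log n-2\log(4\pi)\}=\exp(-2e^{-x/2}).$$

The next result connects the two theorems and shows that $2/3$ is the critical exponent.

**Theorem 2.3.** *If $\tau_n=\exp(-(\log n)^\gamma)$ with $0<\gamma\le1$, then, under $H_0$,*

$$\frac{T_n(\tau_n)}{\log\log n}\xrightarrow{P}\max\{2,3\gamma\}.$$

The constants can be understood from an informal count. The maximum of $J$ nearly independent likelihood ratio statistics is about $2\log J$, and there are about $\log n$ time scales. When $w$ is small, the conditional odds of regime 1 have an approximate power tail, with index

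$$\alpha=1-2\delta^{-2}\log(1-q). \tag{2.2}$$

Near $\alpha=2$, their variance comes from rare stretches of data whose mean is very sharply determined. Each time scale then carries about $(\log(1/w))^{1/2}$ different tests, which gives $(\log n)^{3/2}$ in total. Thus Hartigan's effect occurs at every scale, although $\delta$ is bounded.

For the unrestricted statistic we determine the leading term, but not a limit law. We do not treat an unknown variance or more than two regimes.

## 3. Application of the test

By Theorem 2.2, a test of asymptotic level $\alpha_0$ rejects $H_0$ if

$$T_n(\tau_n)>2\log\log n-2\log(4\pi)-2\log\big(-\tfrac12\log(1-\alpha_0)\big).$$

At the 5% level, the right-hand side is about $2\log\log n+2.26$. It depends on neither $D$ nor $\tau_n$. By Theorem 2.1, the same critical value used with $T_n$ gives a size that tends to one. More generally, the rule that selects two regimes when $T_n>c\log\log n$ errs under $H_0$ with probability tending to zero if $c>3$, and to one if $c<3$.

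Convergence on this scale is slow, and we make no claim about accuracy in small samples. The null distribution does not depend on $\mu$, so it can also be simulated.

The likelihood is computed by the usual filter. Let $\varphi$ be the standard normal density and $w_1=w$, and set

$$\begin{aligned}f_t(y)&=(1-w_t)\varphi(y-\mu)+w_t\varphi(y-\mu-\delta),\\ w_t^+&=w_t\varphi(y_t-\mu-\delta)/f_t(y_t),\qquad w_{t+1}=p+\rho w_t^+.\end{aligned}\tag{3.1}$$

Then $\ell=\sum_t\log(f_t/\varphi)(y_t)$. With $\bar p=p/(1-p)$ and $\bar q=q/(1-q)$, the odds $R_t=w_t/(1-w_t)$ satisfy

$$R_{t+1}=\frac{\bar p+R_te^{\zeta_t}}{1+\bar qR_te^{\zeta_t}},\qquad \zeta_t=\delta y_t-\frac{\alpha\delta^2}2-\delta\mu-\log(1-p). \tag{3.2}$$

## 4. Asymptotic representation of the likelihood ratio

We divide the parameter space into ranges and treat them in turn. By location invariance, we may take the $y_t$ to be independent and standard normal. We label the regimes so that $p\le q$, and write

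$$\lambda=\log n,\quad g=1-|\rho|,\quad M=ng,\quad N=n\delta^2,\quad a=|\delta|/\sqrt g,\quad \nu=\mu+\delta w .$$

Two large constants define the ranges: $B_0$ is fixed after Lemma 4.3, and $B$ is chosen last. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $B$. We write $x\preceq y$ if $x\le\lambda^Cy$, and $\|\cdot\|_j$ for the $L^j$ norm. Throughout, $n$ is large.

For an interval $I$, let $Y(I)=\sum_{t\in I}y_t$. The event

$$\Omega=\Big\{\Big|\sum_{t\in I}(\pm1)^ty_t\Big|\le3\sqrt{\lambda|I|}\ \text{ for both signs and all intervals } I\subset[1,n]\Big\}$$

has probability tending to one. On $\Omega$, we have $L\le1$ if $|\mu|>\lambda$.

Move $p$ and $q$ to the nearest points of $[n^{-3},1-n^{-3}]$. This multiplies $w$ by at least $1-o(1)$. It multiplies every path probability by at least $1-o(1)$ if $q\ge n^{-2}$. Otherwise the factor is at least $1/3$, and the new point has $M\le1$, a range where constant factors will not matter. It is therefore enough to bound $\ell$ on

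$$\Theta=\{|\mu|\le\lambda,\ |\delta|\le D,\ n^{-3}\le p\le q\le1-n^{-3}\}.$$

Every subset of $\Theta$ contains a *fine net*: a set of at most $n^{41}$ points that is $n^{-10}$-dense in the coordinates $(\mu,\delta,\log\bar p,\log\bar q)$. On $\Omega$, passing to the nearest net point changes the logarithm of each term in (2.1) by $\mathcal O(n^{-5})$.

For any test of the standard normal law against $\theta$,

$$P\{L(\theta)\ge1\}\le P\{\text{reject}\}+P_\theta\{\text{accept}\}. \tag{4.1}$$

Call the right-hand side the *error* of the test. If every point of a set admits a test with error $\mathcal O(e^{-\lambda^2})$, a fine net shows that $\sup\ell\le1$ on that set with probability tending to one. Such sets may be discarded.

A *break* of a path is a change of regime if $\rho\ge0$, and a repetition if $\rho<0$. At each step, a break has conditional probability at most $g$. Hence the probability of more than $\lambda^2(1+M)/2$ breaks is at most $e^{-\lambda^2/2}$. By Markov's inequality on a fine net, paths with more than $\lambda^2(1+M)$ breaks contribute $o_P(1)$ to $L$, uniformly on $\Theta$. We call the other paths *regular*.

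Between breaks, $m_t$ is constant or has period two. So, on $\Omega$, a path with $k$ breaks satisfies

$$\Big|\sum_t m_ty_t\Big|\le C\sqrt{\lambda(k+1)}\,\|m\|\qquad\text{for all }\mu,\delta. \tag{4.2}$$

In particular, the exponent in (2.1) is negative for a regular path with $\|m\|^2\ge\lambda^4(1+M)$.

We first remove the alternatives whose regimes would be plainly visible.

**Lemma 4.1.** *The supremum of $L$ over $\{\theta\in\Theta:N\ge\lambda^{20}(1+M)\}$ is $\mathcal O_P(1)$.*

**Proof.** Since $N\le D^2n$, regular paths have $o(n)$ breaks. If $\rho<0$, they satisfy $\|m\|^2\ge N/8$. If both regime means have modulus at least $|\delta|\lambda^{-3}$, then $\|m\|^2\ge N\lambda^{-6}$. In both cases, $L\le1+o_P(1)$ uniformly.

In the remaining case, $\rho\ge0$, and we relabel the regimes so that $|\mu|\le|\delta|\lambda^{-3}$. Note that $p,q\le g\le\delta^2\lambda^{-20}$. Describing a path by its maximal runs $I$ in regime 1 gives

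$$L\le e^{n\bar y^2/2}(1-p)^{n-1}\exp\Big(\sum_I c_I(1-p)^{-|I|-1}e^{\delta Y(I)-(\delta^2/2+\delta\mu)|I|}\Big).$$

Here $c_I=pq$ for interior intervals, $c_I=g$ if $I$ touches one end of the sample, and $c_I=1$ if $I=[1,n]$.

On $\Omega$, the terms with $\delta^2|I|>\lambda^2$ are at most $e^{-\lambda^2/4}$ each. The other terms are at most $2c_I\exp(\delta Y(I)-\delta^2|I|/2)$. This exponential has mean one, and it changes by a bounded factor when $\log|\delta|$ changes by $\lambda^{-2}$.

Apply Markov's inequality at $\mathcal O(\lambda^3)$ values of $\delta$. With probability tending to one, the sum over $I$ is at most

$$C\lambda^6\delta^{-2}(npq+g)+o(1)\le C\lambda^{-14}(np+1)+o(1)$$

for all the parameters considered. The factor $(1-p)^{n-1}$ absorbs the term in $np$. □

The range $M<\lambda^B$ is postponed to Lemma 4.11. In the rest, Lemma 4.1 allows us to assume that $a\le2\lambda^{10}$.

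**Lemma 4.2.** *Let $M\ge\lambda^B$ and $a\le2\lambda^{10}$.*

(a) *There is a test with error at most $2\exp(-cMw^2\min\{1,a^4\})$.*

(b) *There is a test with error at most $Ce^{-cn\nu^2}+2a^2w$. If $n\nu^2\ge\lambda^{26}$, its error is $\mathcal O(e^{-\lambda^2})$.*

**Proof.** (a) Take at least $cM$ windows of length $k=\lceil1/(4g)\rceil$, each starting $2\lceil1/g\rceil$ steps after the previous one ends. Given the past, the chain enters a window in either prescribed regime with probability at least $w/2$. It then has no break in the window with probability at least $3/4$.

In each window let $X=k^{-1/2}\sum(\pm1)^ty_t$, with the minus sign if $\rho<0$. The two paths without breaks give conditional means of $X$ that differ by at least $a/2$. If $X$ is $N(s,1)$, then $\mathrm Ee^{-X^2/2}=2^{-1/2}e^{-s^2/4}$. Under $\theta$, the conditional mean of $e^{-X^2/2}$ is therefore below its null value by at least $cw\min\{1,a^2\}$. Sum over the windows and apply Azuma's inequality.

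(b) Reject if $|\bar y|>|\nu|/2$. Under $\theta$, the variable $\sqrt n(\bar y-\nu)$ is standard normal plus $W=\delta n^{-1/2}\sum(S_t-w)$, and $\mathrm EW^2\le2a^2w$. This gives the first bound.

The martingale differences $S_t-w-\rho(S_{t-1}-w)$ are bounded by one and have conditional variance at most $g$. Their sum is $(1-\rho)\sum(S_t-w)+\mathcal O(1)$. Freedman's inequality yields $P_\theta\{|W|>3\lambda a\}\le2e^{-\lambda^2}$, which gives the second bound. □

We are left with

$$\Theta_1=\{\theta\in\Theta:\ M\ge\lambda^B,\ a\le2\lambda^{10},\ Mw^2\min\{1,a^4\}\le\lambda^3,\ n\nu^2\le\lambda^{26}\}.$$

For small $a$, the log likelihood is nearly quadratic in $\nu$ and $v=\delta^2w(1-w)$. Define

$$O_t=\sum_{k=1}^{t-1}\rho^ky_{t-k},\qquad Q(\rho)=\sum_{t=1}^n\Big(\frac{y_t^2-1}2+y_tO_t\Big),\qquad \sigma^2(\rho)=\frac{1+\rho^2}{2(1-\rho^2)},$$

and $K=n\nu^2+nv^2\sigma^2(\rho)$.

**Lemma 4.3.** *Let $\theta\in\Theta_1$ and $\eta=a+M^{-1/4}$. There is a $C$ such that, if $j\ge2$ and $j^C\eta\le1$, then*

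$$\|\ell(\theta)-n\nu\bar y-vQ(\rho)+K/2\|_j\le j^C\eta(1+K).$$

**Proof.** In this proof, $X=\mathcal O_*(x)$ means that $\|X\|_j\le j^Cx$ whenever $j\ge2$ and $j^C\eta\le1$. By Hölder's inequality, such bounds can be multiplied.

Put $s=|\nu|+w|\delta|a$. Then $ns^2$ is comparable to $K$, and $s\le\eta$ and $|\nu|/\sqrt g\le M^{-1/4}$. Both regime means have modulus at most $2\eta$. The Taylor remainders below therefore involve only the factor $G_t=C(1+|y_t|)^3e^{C\eta|y_t|}=\mathcal O_*(1)$.

By (3.1),

$$w_{t+1}-w=\rho\{w_t-w+w_t(1-w_t)\delta y_t+r_t\},\qquad|r_t|\le w_t|\delta|(|\delta|+|\nu|)G_t .$$

Iterate this relation. Use Burkholder's inequality for the terms in $y_t$, and $|\delta|(|\delta|+|\nu|)/g\le a\eta$ for the $r_t$. We find that $x=\max_t\|w_t-w\|_j$ satisfies $x\le j^Ca(w+x)$. Thus $w_t-w=\mathcal O_*(aw)$. Substituting this back gives

$$w_t-w=w(1-w)\delta O_t+\mathcal O_*(a\eta w).$$

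The two-point mixing law in $f_t$ consequently has mean $\nu+vO_t+\mathcal O_*(\eta s)$, second moment $v+\mathcal O_*(\eta s)$ and third absolute moment $\mathcal O_*(\eta s)$. Expanding $e^{my-m^2/2}$ in $m$, we obtain

$$(f_t/\varphi)(y_t)=1+\psi_t+\psi_t',\qquad\psi_t=\nu y_t+v\Big(\frac{y_t^2-1}2+y_tO_t\Big),$$

where $\psi_t=\mathcal O_*(s)$ and $\psi'_t=\mathcal O_*(\eta s)$ are martingale differences. Taking logarithms and using Burkholder's inequality once more,

$$\ell=\sum\psi_t-\frac12\sum\psi_t^2+\mathcal O_*(\eta\sqrt n\,s+\eta ns^2).$$

The variable $\psi_t^2$ is a polynomial of degree four, with coefficients $\mathcal O(s^2)$, in the Gaussian pair $(y_t,\sqrt gO_t)$. The covariances of these pairs at lag $k\ge1$ are $\mathcal O(|\rho|^{k-1})$. Hence $\sum\psi_t^2$ has mean $K(1+\mathcal O(1/M))$ and variance $\mathcal O(K^2/M)$. Gaussian hypercontractivity gives $\sum\psi_t^2=K+\mathcal O_*(\eta K)$. □

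Fix $B_0=C+3$, with $C$ from Lemma 4.3, and let $B\ge4B_0$. Apply the lemma with $j=\lambda$ on a fine net. The quadratic expression also changes by $\mathcal O(n^{-5})$ between neighboring points. So, with probability tending to one,

$$|\ell(\theta)-n\nu\bar y-vQ(\rho)+K/2|\le2(1+K)/\lambda\quad\text{for all }\theta\in\Theta_1\text{ with }a\le\lambda^{-B_0}. \tag{4.3}$$

Maximizing the quadratic over $\nu$ and $v\ge0$ leads to

$$\Xi_n=\max_{ng\ge\lambda^B}\big(\max\{Z_n(\rho),0\}\big)^2,\qquad Z_n(\rho)=\frac{Q(\rho)}{\sqrt n\,\sigma(\rho)} .$$

To approximate $Z_n$, we use the classical device of completing the conditional variance of a martingale; see, for example, Bolthausen (1982).

**Lemma 4.4.** *Let $h_t$ be predictable vectors of dimension at most $\lambda^5$, and let $\Sigma$ be a covariance matrix. If every entry of $\sum_th_th_t^T-\Sigma$ has $L^1$ norm at most $\lambda^{-20}$, then, on an extended probability space, there is an $N(0,\Sigma)$ vector $Z$ with $\|\sum_th_ty_t-Z\|=\mathcal O_P(\lambda^{-2})$.*

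**Proof.** With probability tending to one, $\sum h_th_t^T-\Sigma$ has operator norm at most $\lambda^{-9}$. Let $\Sigma'=\Sigma+\lambda^{-9}\mathrm{Id}$. Replace $h_t$ by zero from the first $t$ at which $\Sigma'-\sum_{s\le t}h_sh_s^T$ is not positive semidefinite. On the event just described, this changes nothing.

Add $(\Sigma'-\sum h_th_t^T)^{1/2}\xi$ to the martingale, where $\xi$ is an independent standard normal vector. The conditional characteristic functions show that the sum is exactly $N(0,\Sigma')$. The added vector has norm $\mathcal O_P(\lambda^{-2})$. So does the difference between an $N(0,\Sigma')$ vector and a suitably coupled $N(0,\Sigma)$ vector. □

**Lemma 4.5.** *For all $x$, $P\{\Xi_n\le x+2\log\lambda-2\log(4\pi)\}\to\exp(-2e^{-x/2})$.*

**Proof.** Set $\rho=\tanh u$. The range of $u$ is $|u|\le u_n$, where $u_n\sim\lambda/2$. Let

$$X_n(u)=\sqrt{\frac{1-\rho^2}n}\sum_{t=1}^ny_t\sum_{k=1}^{t-1}\rho^{k-1}y_{t-k}.$$

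Uniformly in $\rho$,

$$Z_n(\rho)=\rho\sqrt{2/(1+\rho^2)}\,X_n(u)+\mathcal O_P(\sqrt g).$$

The predictable covariation of $X_n(u)$ and $X_n(u')$ is an average of products of two Gaussian autoregressions. In $L^2$, it is within $C\lambda^{-B/2}$ of

$$\frac{\sqrt{(1-\rho^2)(1-\rho'^2)}}{1-\rho\rho'}=\frac1{\cosh(u-u')}.$$

Let $X$ be a centered stationary Gaussian process with this covariance. The derivatives of $X_n$ and $X$ have second moments at most one. By the Cauchy–Schwarz inequality, both processes are uniformly within $\mathcal O_P(1/\lambda)$ of their values on a grid of mesh $\lambda^{-3}$. Lemma 4.4 applies on this grid.

It follows that $|u|\le11\log\lambda$ contributes $\mathcal O_P(\log\log\lambda)$ to $\Xi_n$. Between the two remaining intervals, the covariance is at most $2\lambda^{-22}$, so Lemma 4.4 also applies with a block diagonal $\Sigma$. On these intervals, $Z_n$ is thus within $\mathcal O_P(1/\lambda)$ of two independent copies of $X$.

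Finally, we use Leadbetter *et al.* (1983), Section 8.2. If a centered stationary Gaussian process has covariance $1-u^2/2+o(u^2)$ at zero and $o(1/\log u)$ at infinity, and $Te^{-b^2/2}/(2\pi)\to\tau$ as $T\to\infty$, then its maximum on $[0,T]$ is at most $b$ with probability tending to $e^{-\tau}$. Each of our intervals has $T\sim\lambda/2$ and $\tau=e^{-x/2}$. □

We turn to the rare regimes, that is, to the points of $\Theta_1$ with $a>\lambda^{-B_0}$. Recall $\alpha$ from (2.2), and put

$$z=p/\delta^2,\qquad\bar\alpha=\min\{\alpha,2\}.$$

**Lemma 4.6.** *Apart from a set that may be discarded, the points of $\Theta_1$ with $a>\lambda^{-B_0}$ satisfy*

$$\delta^2\preceq q\preceq\delta^2,\quad\alpha\preceq1,\quad\lambda^B\preceq N,\quad n\mu^2\preceq1,\quad p\ge n^{-4},\quad Nz^{\bar\alpha}\preceq1. \tag{4.4}$$

**Proof.** Here $Mw^2\preceq1$, so $p$ is small and $q/2\le g\le2q$. This gives the first five relations and $Nz^2\preceq1$. It remains to treat $\alpha<2$. Then $q<\delta^2/2$ and $w\ge z$. By symmetry, let $\delta>0$.

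Let $k$ be the least integer such that $H_k=\alpha^2\delta^2k/2\ge\alpha\log(1/z)+4\log\lambda$. Take windows $I$ of length $k$, spaced as in Lemma 4.2. Their number $J$ satisfies $N\preceq J$. Under the null law, the event $Y(I)\ge\alpha\delta k$ has probability at most $e^{-H_k}$.

Under $\theta$, consider only paths that stay in regime 1 throughout $I$. Since $H_k\le C\lambda$ and $|\mu/\delta|\preceq N^{-1/2}$, the conditional probability of the event, given the past, is at least

$$cw(1-q)^k\lambda^{-1/2}e^{-(\alpha-1)^2\delta^2k/2}\ge c\lambda^{-1/2}ze^{H_k/\alpha}e^{-H_k}\ge4e^{-H_k}.$$

Reject if the event occurs in more than $2Je^{-H_k}$ windows. By Chernoff's bound, the error is at most $2\exp(-cJe^{-H_k})$. Since $Nz^\alpha\preceq Je^{-H_k}$, the assertion follows. □

Denote the remaining set by $\Theta_2$. Note that (4.4) implies

$$z+w+|\mu/\delta|\preceq N^{-1/2}.$$

On $\Theta_2$, a Gaussian approximation is not available in general. Instead, we count the essentially different likelihoods, using the following comparison. Let

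$$A=|\delta|\Big(\sum_tw_t^2\Big)^{1/2}.$$

**Lemma 4.7.** *Let $\ell$ and $\ell'$ be formed from the mixture densities $f_t,f_t'$ with parameters $(\mu,\delta,w_t)$ and $(\mu',\delta',w_t')$. Suppose that $|\mu|,|\mu'|\le1$, that $\delta,\delta'$ are bounded and that $w_t,w_t'$ are predictable. Put*

$$d_t=|\mu-\mu'|+w_t|\delta-\delta'|+|\delta'||w_t-w_t'|,\qquad d^2=\sum_td_t^2.$$

*For $j\ge2$, $A_0\ge1$ and $d_0\le1$,*

$$\mathrm E\big[|\ell-\ell'|^j;\ \sqrt n|\mu|+A\le A_0,\ d\le d_0\big]\le C_j(A_0d_0)^j .$$

**Proof.** With $G(y)=e^{C(1+|y|)}$, both $|f_t/f_t'-1|$ and $|\log(f_t/f_t')|$ are at most $d_tG$. Also, $|f_t/\varphi-1|\le(|\mu|+|\delta|w_t)G$. The conditional mean of the $t$th increment of $\ell-\ell'$ is therefore

$$\int(\varphi-f_t)\log\frac{f_t}{f_t'}+\int f_t\log\frac{f_t}{f_t'}=\mathcal O\big((|\mu|+|\delta|w_t)d_t+d_t^2\big).$$

Stop before either of the predictable sums defining $A$ and $d$ exceeds its bound. The conditional means then add up to $\mathcal O(A_0d_0)$. By the Burkholder–Rosenthal inequality, the martingale part has $j$th moment at most $C_jd_0^j$. □

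Fix $0<\epsilon<\gamma\le1$, and set $\Lambda=\lambda^\gamma$ and $\kappa=|\alpha-2|+1/\Lambda$. For each sign of $\delta$, we use two coordinate systems. The *plain* coordinates are $(\sqrt n\mu,\log|\delta|,\log\bar p,\log\bar q)$. The *adapted* coordinates are

$$\begin{aligned}&\big(\sqrt n\mu,\ \sqrt\Lambda\log|\delta|,\ \log\kappa,\ \log(Nz^2)\big)&&\text{if }\alpha\ge2,\\&\big(\sqrt n\mu,\ \sqrt\Lambda\log|\alpha\delta|,\ \log(\kappa/(\alpha-1)),\ \log(Nz^\alpha)\big)&&\text{if }\alpha<2.\end{aligned}$$

A plain or adapted derivative $\partial$ is taken along a vector whose components in that system have modulus at most one. Adapted derivatives will be used only where (4.4) holds and $|\log z|\le C\Lambda$. Their plain components are then $\preceq1$, and

$$|\partial\alpha|\le\min\{\kappa,\alpha-1\},\qquad|\partial\log|\delta||+|\partial\log q|+|\partial(\bar\alpha\log z)|\le C. \tag{4.5}$$

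The evidence for a run of regime 1 on a possibly empty interval $I$ is measured by

$$V(I)=z\exp\big(\delta Y(I)-\alpha\delta^2|I|/2\big).$$

The adapted coordinates are chosen so that $\log V(I)$ varies slowly on those data that matter.

**Lemma 4.8.** *For every $I$, we have $\mathrm EV(I)^{\bar\alpha}\le z^{\bar\alpha}$. For an adapted derivative,*

$$\mathrm E\big[\min\{1,V(I)^2\};\ |\partial\log V(I)|>C\lambda^{2\epsilon}\big]\le3z^{\bar\alpha}\exp(-\lambda^{2\epsilon}/2).$$

**Proof.** Write $V=V(I)$ and $U=\delta^2|I|$. Then

$$\mathrm EV^{\bar\alpha}=z^{\bar\alpha}e^{-\bar\alpha(\alpha-\bar\alpha)U/2}. \tag{4.6}$$

Under the law with density proportional to $V^{\bar\alpha}$, we have $\delta Y(I)=\bar\alpha U+\sqrt UZ$ with $Z$ standard normal. Since $\min\{1,V^2\}\le V^{\bar\alpha}$, the event $|Z|>\lambda^\epsilon$ contributes at most $2z^{\bar\alpha}\exp(-\lambda^{2\epsilon}/2)$. Assume from now on that $|Z|\le\lambda^\epsilon$.

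Let $\alpha\ge2$. Then

$$\partial\log V=\partial\log z+\big((2-\alpha)U+\sqrt UZ\big)\partial\log|\delta|-U\partial\alpha/2,$$

which is $\mathcal O(\lambda^{2\epsilon})$ if $\kappa U\le\lambda^{2\epsilon}$. If $(\alpha-2)U\ge\lambda^{2\epsilon}/2$, the assertion follows from (4.6). In the remaining case, $\alpha-2<1/\Lambda$ and $U>\Lambda\lambda^{2\epsilon}/2$. Then $\log V\ge U/2$, so $\min\{1,V^2\}\le V^2e^{-U}$.

Let $\alpha<2$ and $H=\alpha\log(1/z)$. Now

$$\alpha\log V=-H+\alpha\delta Y(I)-(\alpha\delta)^2|I|/2=-H+\alpha^2U/2+\alpha\sqrt UZ.$$

Differentiating the middle expression gives

$$\alpha\,\partial\log V=-\partial H+\alpha\sqrt UZ\,\partial\log|\alpha\delta|-(\log V)\partial\alpha .$$

If $\kappa|\log V|\le\lambda^{2\epsilon}$, then $U\le C\Lambda\lambda^{2\epsilon}$ and the right-hand side is $\mathcal O(\lambda^{2\epsilon})$. Otherwise, either $(2-\alpha)|\log V|\ge\lambda^{2\epsilon}/2$ or $|\log V|\ge\Lambda\lambda^{2\epsilon}/2$. The second alternative forces $V>1$, since $\log V\ge-C\Lambda-\lambda^{2\epsilon}/2$. In both cases, $\min\{1,V^2\}\le V^\alpha\exp(-\lambda^{2\epsilon}/2)$. □

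The next lemma transfers these estimates to the nonlinear filter. Let $\dot A=|\delta|(\sum_t(\partial w_t)^2)^{1/2}$.

**Lemma 4.9.** *Suppose that (4.4) holds.*

(a) *We have $\mathrm E[A^2;\Omega]\preceq Nz^{\bar\alpha}$.*

(b) *For a plain derivative, $\dot A\preceq A$ on $\Omega$.*

(c) *For an adapted derivative, $\dot A\le\lambda^{3\epsilon}A+\Delta$ on $\Omega$, where $\Delta\ge0$ and $\mathrm E\Delta\le\exp(-\lambda^\epsilon/3)$.*

**Proof.** We work on $\Omega$ and write $\zeta(I)=\sum_{t\in I}\zeta_t$. Call $I$ *short* if $\delta^2|I|\le\lambda^2$. For every $I$, we have $|\partial\zeta(I)|\preceq1+\delta^2|I|$. If $I$ is not short, then $\zeta(I)\le-\lambda^2/4$. If $I$ is short, then $\zeta(I)-\log(V(I)/z)$ and its derivative are $\preceq N^{-1/2}=o(1)$.

Round the end-points of short intervals $(s,t]$ upward to a grid of step $h=\max\{1,\lfloor\lambda^{-C}\delta^{-2}\rfloor\}$, to which we add the point $n$. For large $C$, this changes each of $\delta Y$, $\log V$ and $\partial\log V$ by at most one. The number of resulting *grid intervals* is $\preceq N$, and $\delta^2h\le C$.

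Let $V_t^*$ be the maximum of $V(s,t]$ over short intervals, the empty one included. Iterating $R_{t+1}\le\bar p+R_te^{\zeta_t}$ gives

$$R_{t+1}\preceq V_t^*. \tag{4.7}$$

Hence $A^2\preceq\sum\min\{1,V(I)^2\}$, summed over grid intervals. Part (a) follows from Lemma 4.8.

For (b) and (c), suppose first that $\rho<0$. Then $1-q<p$, so $\alpha>2$ and $|\rho|\le p\le n^{-1/3}$. By (3.1), $w_t\sim p$ and

$$\partial w_{t+1}=\partial p+\mathcal O\big(n^{o(1)}p\,(p+|\partial w_t|)\big).$$

Since $|\partial\log p|\le C$ in both coordinate systems, $|\partial w_t|\le Cw_t$. This proves both assertions.

Let $\rho\ge0$, and define

$$b_t=\frac{R_te^{\zeta_t}}{\bar p+R_te^{\zeta_t}},\qquad b_t'=\frac{\bar qR_te^{\zeta_t}}{1+\bar qR_te^{\zeta_t}}\le b_t,\qquad\Gamma_{s,t}=\prod_{s<i\le t}(b_i-b_i').$$

Differentiating (3.2) and iterating, we obtain

$$\begin{aligned}\partial\log R_{t+1}={}&\Gamma_{0,t}\,\partial\big(\log R_1+\zeta(0,t]\big)+\sum_{s=1}^t\Gamma_{s,t}(1-b_s)\,\partial\big(\log\bar p+\zeta(s,t]\big)\\&+\sum_{s=1}^t\Gamma_{s,t}b_s'\,\partial\big(\zeta(s,t]-\log\bar q\big).\end{aligned}\tag{4.8}$$

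The weights in (4.8) are nonnegative and add up to one. Those with index at most $s$ add up to $\Gamma_{s,t}$. Moreover, (3.2) implies

$$R_{t+1}\Gamma_{s,t}\le R_{s+1}e^{\zeta(s,t]},\qquad(1-b_s)R_{s+1}\le\bar p,\qquad b_s'\le\bar qR_{s+1}. \tag{4.9}$$

Since $n^{-C}\le R_t\le n^C$, the intervals that are not short contribute $o(1)$ to (4.8). All the other derivatives in (4.8) are $\preceq1$. As $|\partial w_t|\le w_t|\partial\log R_t|$, this proves (b).

For (c), consider the first line of (4.8). By (4.5), its derivatives equal $\partial\log V(s,t]+\mathcal O(1)$. Those of modulus at most $C\lambda^{2\epsilon}$ contribute at most $C\lambda^{2\epsilon}A$ to $\dot A$. By (4.9), the others contribute to $|\partial w_{t+1}|$ an amount $\preceq\min\{1,\max V(s,t]\}$, where the maximum is over the corresponding short intervals. After rounding to the grid, Lemma 4.8 shows that their contribution to $\dot A$ has second moment $\preceq\exp(-\lambda^{2\epsilon}/2)$.

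It remains to treat the second line. If $1-q<e^{-25D^2}$, then $\alpha>50$ and $z\preceq n^{-1/2}$, so $V(I)\le ze^{9\lambda/(2\alpha)}\le n^{-1/3}$. In this case $b_s'\le n^{o(1)}R_s\le n^{-1/4}$, and the second line is $o(1)$.

Otherwise, $\bar q\le Cq$ and $|\partial\log\bar q|\le C$. Call $s$ *high* if $V_s^*\ge\exp(-\lambda^\epsilon)$. By (4.7) and (4.9), the indices that are not high contribute $o(1)$ to (4.8).

Each high index is rounded to the end-point $s'$ of a grid interval with $V\ge\exp(-\lambda^\epsilon-1)$. By Lemma 4.8, the expected number of such $s'$ is $\preceq\exp(2\lambda^\epsilon)$. The observations after $s'$ are independent of this property. Hence, by Markov's inequality and the exponential maximal inequality, there is an event $F$ with $P(F)\preceq\exp(-\lambda^\epsilon)$ outside which

$$V_s^*\le\exp(\lambda^\epsilon+1),\qquad|\delta Y(s,t]|\le\lambda^{2\epsilon}+1+\delta^2(t-s)/8$$

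for all high $s$ and all $t\ge s$.

Assume that $F$ does not occur, and let $s$ be high and $(s,t]$ short. If $\alpha\delta^2(t-s)\le8\lambda^{2\epsilon}$, the corresponding derivative in (4.8) is $\mathcal O(\lambda^{2\epsilon})$. If not, then $\zeta(s,t]\le-\lambda^{2\epsilon}$. Applying (4.9) to the largest $s$ of this last kind, we see that these terms together contribute $\preceq\exp(\lambda^\epsilon-\lambda^{2\epsilon})$ to $|\partial w_{t+1}|$. Each $s'$ affects $\preceq\delta^{-2}$ values of $t$, so their contribution to $\dot A$ has second moment $\preceq\exp(4\lambda^\epsilon-2\lambda^{2\epsilon})$.

Finally, (a), (b) and the Cauchy–Schwarz inequality give $\mathrm E[\dot A;\Omega\cap F]\preceq\exp(-\lambda^\epsilon/2)$. This completes the proof of (c). □

**Lemma 4.10.** *Let $\Theta_3=\Theta_2$ if $\gamma=1$, and $\Theta_3=\Theta_2\cap\{w\ge e^{-\Lambda}/2\}$ if $\gamma<1$. Then*

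$$2\sup_{\Theta_3}\ell\le n\bar y^2+\max\{\Xi_n,(3\gamma+72\epsilon)\log\lambda\}+o_P(1).$$

**Proof.** *Step 1: a net of polylogarithmic size.* Cover $\Theta_3$ by at most $\lambda^C$ cubes of side $\lambda^{-2}$ in the plain coordinates. Relations (4.4) persist on these cubes. By Lemma 4.9(b), $\log A$ has Lipschitz constant $\preceq1$ on each of them. By Lemma 4.9(a) and Markov's inequality, there is thus an event $\Omega'\subset\Omega$, of probability tending to one, on which $\sup A\preceq1$.

Apply Lemma 4.7 to two points that approach each other. This gives $\mathrm E[\|\nabla\ell\|^5;\Omega']\preceq1$. Morrey's inequality on a four-dimensional cube states that

$$|\ell(\theta)-\ell(\theta')|^5\le C\|\theta-\theta'\|\int\|\nabla\ell\|^5 .$$

Hence there is a nonrandom set $\mathcal N\subset\Theta_3$ with $|\mathcal N|\preceq1$ and $\sup_{\Theta_3}\ell\le\max_{\mathcal N}\ell+o_P(1)$. The exceptional probabilities in the remaining steps are $o(1/|\mathcal N|)$ on $\Omega'$, so the conclusions hold simultaneously on $\mathcal N$.

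*Step 2: reduction of the net.* If $a\le\lambda^{-\epsilon}$, Lemma 4.3 with a large fixed $j$ bounds the remainder by $\lambda^{-\epsilon/2}(1+K)$. Since $\Xi_n=\mathcal O_P(\log\lambda)$, these points satisfy $2\ell\le n\bar y^2+\Xi_n+o_P(1)$.

If $Nz^{\bar\alpha}\le\lambda^{-C}$ with $C$ large enough, Lemma 4.9(a) and Lemma 4.7 with $w_t'=0$ give $\ell\le n\bar y^2/2+1$. By (4.1) and Lemma 4.2, we can also discard the points with $Mw^2\min\{1,a^4\}>\lambda^\epsilon$ or $n\nu^2>\lambda^\epsilon$. Here we use $a^2w\preceq\lambda^{-B/2}$ and take $B$ large.

The remaining points satisfy $Nw^2\le\lambda^{3\epsilon}$. For $a\le\lambda^\epsilon$, this follows from $N=a^2M$. For $a>\lambda^\epsilon$, we have $\alpha\le3/2$ and $Nw^2\preceq Nz^2\preceq z^{1/2}$. Consequently, $\sqrt n|\mu|\le2\lambda^{3\epsilon/2}$.

The density $f_t$ has mean $\mu+\delta w_t$ and a bounded second moment, so $\int\sqrt{f_t\varphi}\le1-c(\mu+\delta w_t)^2$. It follows that

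$$\mathrm E\exp\Big(\frac\ell2+c\sum_t(\mu+\delta w_t)^2\Big)\le1.$$

Except with probability $\exp(-c\lambda^\epsilon)$, therefore,

$$\ell(\theta)\ge0\quad\text{implies}\quad\sqrt n|\mu|+A\le\lambda^{2\epsilon}. \tag{4.10}$$

*Step 3: the count.* On $\Theta_3$ we have $1\le N\le e^{C\Lambda}$, because $Nw^2\preceq1$ and $N\le D^2n$. The four adapted coordinates of the remaining points thus have ranges of length at most $\lambda^{2\epsilon}$, $C\Lambda^{3/2}$, $C\log\lambda$ and $C\log\lambda$.

Cover these points by at most $\Lambda^{3/2}\lambda^{35\epsilon}$ cubes of side $\lambda^{-8\epsilon}$ in the adapted coordinates, and choose one of the points, $\theta_0$, in each cube. Since $\mathrm EL(\theta_0)=1$,

$$\max\ell(\theta_0)\le(3\gamma/2+35\epsilon)\log\lambda+\mathcal O_P(1).$$

Let $\theta$ be another remaining point of the cube, with $\ell(\theta)\ge0$. Join it to $\theta_0$ by a segment in the adapted coordinates. Along the segment, $\delta$, $q$, $\alpha$ and $Nz^{\bar\alpha}$ change by bounded factors, so (4.4) and $|\log z|\le C\Lambda$ hold throughout.

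By Markov's inequality, the average of $\Delta$ from Lemma 4.9(c) along the segment is at most one, except with probability $\exp(-\lambda^\epsilon/3)$. Gronwall's inequality and (4.10) then give $A\le C\lambda^{2\epsilon}$ on the segment. The distance $d$ of Lemma 4.7 between its ends is consequently at most

$$C\lambda^{-8\epsilon}\lambda^{3\epsilon}\lambda^{2\epsilon}=C\lambda^{-3\epsilon}.$$

By that lemma, $\ell(\theta)\le\ell(\theta_0)+1$ except with probability $C_j\lambda^{-\epsilon j}$. Taking $j$ large completes the proof. □

The last lemma treats chains with few breaks, by applying the preceding bounds to a much shorter sample.

**Lemma 4.11.** *The supremum of $\ell$ over $\{\theta\in\Theta:M<\lambda^B\}$ is $\mathcal O_P(\log\log\log n)$.*

**Proof.** In this proof, constants may depend on $B$. By Lemma 4.1 and (4.2), we may assume that $N+n\mu^2\preceq1$. For a regular path, (4.2) shows that the logarithm of its term in (2.1) has derivatives $\preceq1$ in $(\sqrt n\mu,\sqrt n\delta,\log\bar p,\log\bar q)$. Hence there is a nonrandom set $\mathcal N$ of such parameters with $|\mathcal N|\preceq1$ and

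$$\sup L\le2\max_{\mathcal N}L+o_P(1).$$

This gives the bound $\mathcal O_P(\log\lambda)$ for the present range. Together with Lemmas 4.1–4.10, it yields

$$\sup\ell=\mathcal O_P(\log\log n)\quad\text{over the entire parameter space.} \tag{4.11}$$

Now form $n'=\lceil\lambda^{B'}\rceil$ blocks of the even length $h=2\lfloor n/(2n')\rfloor$. Fewer than $2n'$ observations are left over.

If $\rho\ge0$, define $m'$ by freezing $m$ at its first value in each block, with $m'=0$ outside the blocks. If $\rho<0$, write $m_t=\mu+\delta/2+(-1)^t\chi_t\delta/2$, where $\chi_t=\pm1$ changes only at breaks, and freeze $\chi$ in the same way. In both cases, $\mathrm E_\theta\|m-m'\|^2\preceq1/n'$.

Let $L'$ be the likelihood with $m'$ in place of $m$. The total variation bound for normal shifts gives $\mathrm E|L-L'|\le\mathrm E_\theta\|m-m'\|$. Thus $\max_{\mathcal N}|L-L'|=o_P(1)$ if $B'$ is large.

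If $\rho\ge0$, then $L'$ is a likelihood of the form (2.1) for the $n'$ standardized block sums of $y_t$, with a shift $|\delta|\sqrt h\le D$. If $\rho<0$, it is at most $e^{n\bar y^2/2}$ times such a likelihood for the block sums of $(-1)^ty_t$. Applying (4.11) with $n'$ in place of $n$ gives the bound $\mathcal O_P(\log\log n')$, which is the assertion. □

## 5. Proofs of Theorems 2.1–2.3

It remains to show that the count in Lemma 4.10 is attained. We use alternatives with $\alpha$ slightly above 2.

**Lemma 5.1.** *If $0<\epsilon<\gamma\le1$ and $\Lambda=\lambda^\gamma$, then*

$$T_n(e^{-\Lambda})\ge(3\gamma-2\epsilon-o_P(1))\log\lambda.$$

**Proof.** Choose $\delta_1,\dots,\delta_J>0$ with $e^{\Lambda/4}\le n\delta_j^2\le e^{\Lambda/2}$, whose logarithms are $\lambda^\epsilon\Lambda^{-1/2}$ apart, and with $J\sim\Lambda^{3/2}\lambda^{-\epsilon}/8$. Put $\beta=\lambda^\epsilon/\Lambda$. For $\delta=\delta_j$, define $q$ by $\alpha=2+\beta$. Then $q\sim\delta^2/2$.

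Extend the sequence $y_t$ to all integers $t$, and let $x_t$ be the stationary solution of the Shiryaev–Roberts type recursion

$$x_{t+1}=q+(1-q)x_te_t,\qquad e_t=\exp(\delta y_t-\delta^2/2).$$

For $s=2+\beta/2$, we have $\|(1-q)e_t\|_s=e^{-\beta\delta^2/4}$, and so $\|x_t\|_s\le C/\beta$. Also, $\mathrm Ex_t=1$, and for two of the chosen values $\delta,\delta'$,

$$\operatorname{Cov}(x_t,x_t')=\frac{(1-q)(1-q')(e^{\delta\delta'}-1)}{1-(1-q)(1-q')e^{\delta\delta'}}\sim\frac{2\delta\delta'}{(\delta-\delta')^2+\beta(\delta^2+\delta'^2)}.$$

Thus $\operatorname{Var}x_t\sim1/\beta$, and for $\delta\ne\delta'$,

$$0\le\operatorname{Corr}(x_t,x_t')\le3\beta/\log^2(\delta/\delta')\le3\lambda^{-\epsilon}. \tag{5.1}$$

Define $r>0$ by $n\delta^2r^2\operatorname{Var}x_t=2\log J$. Let $\theta_j$ have $p=rq$ and $\mu=-\delta r$. Then $e^{-\Lambda/3}\le r\le e^{-\Lambda/9}$, so $\theta_j$ is admissible for $T_n(e^{-\Lambda})$. We call a quantity *negligible* if it is $\preceq\exp(-c\lambda^\epsilon)$.

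We first compare the filter with $rx_t$. The inequality $R_{t+1}\le\bar p+R_te^{\zeta_t}$ gives $\|R_t\|_s\le Cr/\beta$. Since $|\delta\mu|\le Cp$, (3.2) implies

$$\mathrm E|R_{t+1}-p-(1-q)R_te_t|\le C(p^2+p\,\mathrm ER_t+q\,\mathrm ER_t^2)\preceq qr^2.$$

Iterating, and using $|R_t-w_t|\le R_t^2$, we get $\mathrm E|w_t/r-x_t|\preceq r$ for $t\ge1+\lambda/q$. Interpolation between $L^1$ and $L^s$ shows that $\|w_t/r-x_t\|_2\preceq r^{\beta/5}$, which is negligible. The earlier indices form a negligible fraction of the sample.

Next, put $k_t=\mu+\delta w_t$, and center the mixing law of $f_t$ at $k_t$. This gives

$$\log(f_t/\varphi)(y_t)=k_ty_t-k_t^2/2+\log(1+\psi_t).$$

With $G_t=e^{C(1+|y_t|)}$, we have $|\psi_t|\le\delta^2w_tG_t$ and $1+\psi_t\ge1/G_t$. The conditional mean of $\psi_t$ is $\mathcal O(\delta^2k_t^2)$. Hence $\sum\log(1+\psi_t)$ has $L^1$ norm $\preceq\delta\le n^{-1/4}$. Writing $h_{t,j}=(x_t-1)/\sqrt{n\operatorname{Var}x_t}$, we conclude that

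$$\ell(\theta_j)=\sqrt{2\log J}\sum_th_{t,j}y_t-(\log J)\sum_th_{t,j}^2 \tag{5.2}$$

up to an error that is negligible in $L^1$.

Truncate the series defining $x_t$ after $k=\lceil ne^{-\Lambda/8}\rceil$ terms. The error is negligible in $L^s$, and the products of the truncated variables are $k$-dependent. Split the indices into residue classes, and apply the von Bahr–Esseen inequality in $L^{s/2}$. Since $(k/n)^{1-2/s}$ is negligible, $\sum_th_{t,i}h_{t,j}$ differs from its mean by an amount that is negligible in $L^1$.

Lemma 4.4 therefore applies. By (5.1) and Slepian's inequality,

$$\max_j\sum_th_{t,j}y_t\ge(1-o_P(1))\sqrt{2\log J}.$$

Inserting this in (5.2) gives $2\max_j\ell(\theta_j)\ge(2-o_P(1))\log J$, as required. □

**Proof of Theorem 2.2.** Maximizing the quadratic in (4.3) shows that $2\ell\le n\bar y^2+\Xi_n+o_P(1)$ on the range of (4.3). Lemmas 4.1, 4.2, 4.6, 4.10 and 4.11 cover all other parameters. Hence, for $0<\epsilon<\gamma\le1$,

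$$T_n(e^{-\Lambda})\le\max\{\Xi_n,(3\gamma+72\epsilon)\log\lambda\}+o_P(1). \tag{5.3}$$

For $\gamma=1$, the same bound holds for $T_n$.

Conversely, let $\rho$ attain the maximum in $\Xi_n$, and choose

$$p=q=(1-\rho)/2,\qquad\nu=\bar y,\qquad v=\sqrt{\Xi_n/n}\,/\sigma(\rho).$$

Then $w=1/2$, $K=\mathcal O_P(\log\lambda)$ and $a^4\le CK/M$. For large $B$, this point lies in the range of (4.3) with probability tending to one. Thus

$$T_n(1/2)\ge\Xi_n-o_P(1). \tag{5.4}$$

If $\gamma<2/3$, choose $\epsilon$ with $3\gamma+72\epsilon<2$. By Lemma 4.5, $\Xi_n/\log\lambda\to2$ in probability. Since $T_n(1/2)\le T_n(\tau_n)\le T_n(e^{-\Lambda})$, relations (5.3) and (5.4) give $T_n(\tau_n)=\Xi_n+o_P(1)$. The limit law now follows from Lemma 4.5. □

**Proof of Theorems 2.1 and 2.3.** The upper bounds follow from (5.3) and Lemma 4.5 on letting $\epsilon\downarrow0$. The lower bound in Theorem 2.3 follows from (5.4) and Lemma 5.1. For Theorem 2.1, use $T_n\ge T_n(1/n)$ and Lemma 5.1 with $\gamma=1$. □
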